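\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Bf}{\boldsymbol f}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Set-valued functions whose inverse limit is an arc]{A characterization of set-valued functions whose inverse limit is an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary sequence of surjective upper semicontinuous set-valued functions on $[0,1]$ we give necessary and sufficient conditions for the inverse limit to be an arc, and for it to be a simple closed curve. We also show that the inverse limit is a finite graph if and only if there is no splitting sequence and the Mahavier products are finite graphs of finitely many topological types.
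\end{abstract}

\maketitle

\section{Introduction}

This paper determines when an inverse limit of upper semicontinuous set-valued functions on $[0,1]$ is an arc. The bonding functions may vary with the coordinate, and no regularity, such as piecewise linearity or connectedness of the values, is assumed. We also determine when the inverse limit is a simple closed curve, and give a criterion for it to be a finite graph.

For a single continuous map the question goes back to Rogers in 1968; see \cite{GS} for its history. In 2020 Anu\v si\'c and \v Cin\v c \cite{AC} answered it for piecewise monotone maps. In the same year Greenwood and \v Stimac \cite{GS} introduced splitting sequences and proved that the inverse limit of a surjective interval map is an arc exactly when the map has no such sequence. The corresponding statement for sequences of maps is also due to them; see \cite{G}.

Set-valued inverse limits can be disconnected, can branch, and can have any dimension. In 2012 Nall \cite{Na} showed that the only finite graph obtainable from a single set-valued function on $[0,1]$ is the arc. In 2017 Greenwood and Kennedy \cite{GK} characterized connectedness by the absence of a finite configuration in the graphs of the bonding functions, called a CC-sequence. Nall and Vidal-Escobar \cite{NV} proved that an inverse limit which is a finite graph is homeomorphic to one of its finite Mahavier products.

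In 2023 Greenwood \cite{G} asked when a set-valued inverse limit on intervals is a finite graph, and in particular an arc or a circle. She announced a description of the order of a point and a strengthening of \cite{NV}. As we recall it, related work of Greenwood and Lockyer gives necessary conditions for arcs and circles, including a set-valued form of splitting sequences. We have not been able to consult that work, and we claim no priority for that notion or for individual necessary conditions. To our knowledge the characterizations below are new.

We use splitting sequences (Definition \ref{def-split}) together with a finite obstruction that we call a collision (Definition \ref{def-collision}). Roughly, a collision is an orbit segment joining a fold of one graph in one coordinate direction to a fold of a later graph in the other direction. We prove that the inverse limit is an arc or a simple closed curve if and only if it is connected, the graph of each bonding function is an arc or a simple closed curve, and there is neither a collision nor a splitting sequence. A condition on the endpoints of the graphs distinguishes the two cases (Theorem \ref{thm-main}). In view of \cite{GK}, all of these are conditions on the graphs of the bonding functions. For maps everything except the last obstruction, the splitting sequence, is automatic, and we recover the theorem of \cite{GS} with an independent proof.

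Along the way we characterize the inverse limits that are finite graphs (Theorem \ref{thm-graph}). That criterion involves the Mahavier products. When there are branch points we do not have a version of it that refers only to the individual graphs.

Section \ref{sec-prelim} contains notation and lemmas on fibre products. Section \ref{sec-split} treats splitting sequences and finite graphs, and Section \ref{sec-coll} treats collisions. The main theorem is proved in Section \ref{sec-arcs}.

\section{Preliminaries}\label{sec-prelim}

A \emph{map} is a continuous function, and $I=[0,1]$. Throughout, $\Bf=\langle f_n:n\ge1\rangle$ is a sequence of upper semicontinuous functions from $I$ to the nonempty closed subsets of $I$. We assume that each $f_n$ is surjective, that is, its values cover $I$; Remark \ref{rem-onto} shows that nothing is lost by this. The \emph{graph} of $f_n$ is the compact set
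$$\Gamma_n=\{(x,y)\in I^2:x\in f_n(y)\},$$
and $p_n,q_n:\Gamma_n\to I$ are given by $p_n(x,y)=x$ and $q_n(x,y)=y$. For $0\le m\le n<\infty$ the \emph{Mahavier product} $G_{m,n}$ is
$$G_{m,n}=\{(x_m,\dots,x_n)\in I^{n-m+1}:(x_{i-1},x_i)\in\Gamma_i\text{ for }m<i\le n\}.$$
We define $G_{m,\infty}$ in the same way. The \emph{inverse limit} of $\Bf$ is $X=G_{0,\infty}$. The coordinate projections between these spaces are onto, and $X$ is the ordinary inverse limit of the spaces $G_{0,n}$ under the projections $h_n:G_{0,n}\to G_{0,n-1}$.

For maps $\alpha:A\to C$ and $\beta:B\to C$, the \emph{fibre product} is
$$A\times_CB=\{(a,b)\in A\times B:\alpha(a)=\beta(b)\}.$$
We call $\alpha(a)$ the \emph{height} of $(a,b)$. Thus $G_{k,n}=G_{k,m}\times_IG_{m,n}$ for $k\le m\le n\le\infty$, $m<\infty$.

A \emph{Peano continuum} is a locally connected continuum. A \emph{finite graph} is a continuum that is a finite union of arcs meeting only at endpoints, and a \emph{tree} is a finite graph containing no simple closed curve. By a \emph{$1$-manifold} we mean an arc or a simple closed curve. A point has \emph{order} at most $k$ if it has arbitrarily small neighbourhoods with at most $k$ boundary points. A \emph{branch point} is a point of order greater than $2$. Every nondegenerate subcontinuum of a finite graph is a finite graph and has nonempty interior. We use the following classical facts.

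\begin{enumerate}[(F1)]
\item A nondegenerate continuum is a $1$-manifold if and only if it has no branch point. It is a finite graph if and only if all points have finite order and there are finitely many branch points \cite[9.5, 9.10]{N}.
\item In a Peano continuum, a point of order at least $k\ge3$ is the vertex of a simple $k$-od (Menger's theorem, \cite[\S51]{K}).
\item A continuum that is not locally connected contains pairwise disjoint continua converging to a nondegenerate continuum \cite[5.12]{N}.
\item An ordinary inverse limit of arcs is not a simple closed curve \cite[Chapter XII]{N}.
\end{enumerate}

We also need the mountain climbing theorem.

\begin{theorem}[\cite{H}]\label{thm-homma}
Let $u,v:I\to[c,d]$ be maps, neither of them constant on a nondegenerate interval, with $u(0)=v(0)=c$ and $u(1)=v(1)=d$. Then there are maps $\phi,\psi:I\to I$, fixing $0$ and $1$, such that $u\circ\phi=v\circ\psi$.
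\end{theorem}

\begin{lemma}\label{lem-climb}
Let $\alpha$ and $\beta$ map Peano continua $A$ and $B$ onto $[c,d]$, where $c\le d$. Then $A\times_{[c,d]}B$ has a component that projects onto $A$ and onto $B$ and contains every point of height $c$ or $d$.
\end{lemma}

\begin{proof}
If $c=d$, the fibre product is $A\times B$. Otherwise let $(a,b)$ have height $c$ and $(a',b')$ height $d$. Choose a path $\lambda$ onto $A$ from $a$ to $a'$, and a path $\mu$ onto $B$ from $b$ to $b'$. Approximate $\alpha\circ\lambda$ and $\beta\circ\mu$ uniformly by maps as in Theorem \ref{thm-homma}, and take a Hausdorff limit of the resulting sets $(\phi,\psi)(I)$. This is a continuum in $I^2$ that contains $(0,0)$ and $(1,1)$ and on which $\alpha(\lambda(s))=\beta(\mu(t))$. Its image under $\lambda\times\mu$ lies in the fibre product, contains $(a,b)$ and $(a',b')$, and projects onto $A$ and $B$. As the two points were arbitrary, the lemma follows.
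\end{proof}

Call finitely many continua \emph{independent} if they have a common point and none is contained in the union of the others. Let $\nu(Y)$ be the supremum of the sizes of independent families in $Y$.

\begin{lemma}\label{lem-nu}
Let $Y$ be a nondegenerate Peano continuum.
\begin{enumerate}[(i)]
\item $\nu(Y)$ is the supremum of the numbers of endpoints of trees in $Y$.
\item $Y$ is a finite graph if and only if $\nu(Y)<\infty$. In that case $\nu(Y)=2+\sum_v(\ord v-2)$, summed over the branch points.
\end{enumerate}
In particular, $Y$ is a $1$-manifold if and only if $\nu(Y)=2$, and a family of finite graphs has finitely many topological types if and only if $\nu$ is bounded on it.
\end{lemma}

\begin{proof}
(i) In a tree with $k$ endpoints, deleting short segments at all endpoints but one gives $k$ independent continua. Conversely, let $K_1,\dots,K_k$, $k\ge2$, be independent with common point $z$, and choose $y_i\in K_i\setminus\bigcup_{j\ne i}K_j$. By local connectedness there is an arc from $y_i$ to $z$ avoiding every $y_j$ with $j\neq i$. Take the first of these arcs, and add each of the others up to the first point where it meets the set already built. The result is a tree with every $y_i$ as an endpoint.

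(ii) The formula counts the endpoints of a tree. It holds for finite graphs by (i), since a finite graph contains a tree that is a neighbourhood of all its branch points. Suppose $Y$ is not a finite graph. If some point has infinite order, then $\nu(Y)=\infty$ by (F2). Otherwise, by (F1), for each $k$ there is a tree $T\subset Y$ containing $k$ branch points of $Y$. Near each of them that has order $2$ in $T$, (F2) lets us attach a short arc to $T$. The new tree has at least $k$ points that are endpoints or branch points, and hence at least $k/2$ endpoints.
\end{proof}

The next lemma rests on the fact that the projections of a fibre product are weakly confluent. For weakly confluent images of curves, compare \cite{CL}.

\begin{lemma}\label{lem-factor}
Let $\alpha$ and $\beta$ map compact metric spaces $A$ and $B$ onto $I$, and suppose that $Z=A\times_IB$ is a finite graph. Then $A$ is a finite graph, $\nu(A)\le\nu(Z)$, and every branch point of $A$ is the projection of a branch point of $Z$. If $Z$ is an arc, so is $A$. The same holds for $B$.
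\end{lemma}

\begin{proof}
As images of $Z$, both $A$ and $B$ are Peano continua. Every closed subinterval of $I$ is therefore the image under $\beta$ of an arc or a point. By Lemma \ref{lem-climb}, every tree in $A$ is the projection of a subcontinuum of $Z$.

Let $Y\subset A$ be a tree with $k$ endpoints. Parametrize disjoint short segments at these endpoints by $I$, with $1$ at the endpoint. For $s\in I^k$ let $Y_s$ be the tree obtained by keeping only the part $[0,s_i]$ of the $i$th segment. For $z$ in a countable dense subset of $Z$, let $P_z$ be the set of $s$ such that $Y_s$ is the projection of a subcontinuum of $Z$ containing $z$. The sets $P_z$ are closed. They cover $I^k$, because nondegenerate subcontinua of $Z$ have interior. By Baire's theorem some $P_z$ contains points $s+\delta e_1,\dots,s+\delta e_k$, where $\delta>0$ and the $e_i$ are the standard basis vectors. The corresponding $k$ subcontinua of $Z$ are independent and lie over $Y$.

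By Lemma \ref{lem-nu}, $\nu(A)\le\nu(Z)$ and $A$ is a finite graph. If $Y$ is a simple triod, the union of the three continua contains a branch point of $Z$. Shrinking $Y$ to its vertex proves the assertion about branch points, since $Z$ has only finitely many.

If $Z$ is an arc, then $A$ is a $1$-manifold. Suppose it is a simple closed curve. Cut it into two arcs $A_1,A_2$ at points where $\alpha$ is $0$ and $1$. Take an arc $B'\subset B$, mapped onto $I$, on which $\beta$ takes the values $0$ and $1$ only at the endpoints. Lemma \ref{lem-climb} gives continua in $A_1\times_IB'$ and $A_2\times_IB'$ that meet in exactly two points. This is impossible in an arc.
\end{proof}

Applying the lemma twice gives the following.

\begin{corollary}\label{cor-factor}
If $X$ is a finite graph, then every $G_{m,n}$ is a finite graph with $\nu(G_{m,n})\le\nu(X)$. If $X$ is an arc, then every $G_{m,n}$ is an arc.
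\end{corollary}

\section{Splitting sequences}\label{sec-split}

In this section we adapt the tight and splitting sequences of \cite{GS} to set-valued functions. We show that, when the Mahavier products are finite graphs of finitely many types, a splitting sequence is the only obstruction to $X$ being a finite graph.

\begin{definition}\label{def-split}
A sequence of continua $U_n\subset\Gamma_n$, $n\ge1$, is \emph{tight} if at least one of them is nondegenerate and $q_n(U_n)=p_{n+1}(U_{n+1})$ for every $n$. It is a \emph{splitting sequence admitted by $\Bf$} if, in addition, for infinitely many $n$ there is a continuum $S_n\subset\Gamma_n\setminus U_n$ with $p_n(S_n)=p_n(U_n)$. The sets $S_n$ are its \emph{witnesses}.
\end{definition}

\begin{remark}\label{rem-maps}
If the $f_n$ are maps, then $q_n$ identifies $\Gamma_n$ with $I$. A tight sequence becomes a sequence of intervals $T_n$, eventually nondegenerate, with $f_n(T_n)=T_{n-1}$. In \cite{GS} the $T_n$ must be proper subintervals of $I$, and a witness may meet $T_n$ at an endpoint. These differences do not affect the existence of a splitting sequence.

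Indeed, given a sequence of either kind, let $W_m=T_m$ be nondegenerate. For $n>m$ choose an interval $W_n\subset T_n$ mapped onto $W_{n-1}$ with only endpoints going to endpoints. Choose a short nondegenerate interval $V_m$ in the interior of $W_m$, take its images as the earlier terms, and choose intervals $V_n\subset W_n$ mapped onto $V_{n-1}$ as the later terms. For $n>m$ the interval $V_n$ misses the endpoints of $T_n$, and a witness $S_n$ contains an interval mapped onto $V_{n-1}$. So $\langle V_n\rangle$ is a splitting sequence in both senses.
\end{remark}

\begin{example}
For set-valued functions degenerate terms must be allowed. Let $f_1=u^{-1}$, where $u:I\to I$ is a nondecreasing surjection whose only nondegenerate fibre is $u^{-1}(\frac56)$. For $n\ge2$ let $f_n(y)=\min\{2y,\frac54-\frac y2\}$; this map is shown in \cite{GS} to admit no splitting sequence. Put $U_1=u^{-1}(\frac56)\times\{\frac56\}$ and $U_n=\{(\frac56,\frac56)\}$ for $n\ge2$. This is a splitting sequence with witnesses $S_n=\{(\frac56,\frac5{12})\}$.
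\end{example}

\begin{lemma}\label{lem-nosplit}
If $X$ is a finite graph, then $\Bf$ admits no splitting sequence.
\end{lemma}

\begin{proof}
Let $\langle U_n\rangle$ be a splitting sequence and put $K_1=U_1$. By Corollary \ref{cor-factor} and Lemma \ref{lem-climb} we can choose, inductively, continua $K_n\subset G_{0,n}$ that project onto $K_{n-1}$ and onto $U_n$. Their inverse limit $K$ is a nondegenerate subcontinuum of $X$, so it has an interior point $x$.

If $S_n$ is a witness, then $x_{n-1}\in p_n(S_n)$. Hence there is $y\in X$ with $y_i=x_i$ for $i<n$ and $(y_{n-1},y_n)\in S_n$. These points lie outside $K$ and converge to $x$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-split}
Suppose that the $G_{0,n}$ are finite graphs of finitely many topological types. If the continuum $X$ is not locally connected, then $\Bf$ admits a splitting sequence.
\end{lemma}

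\begin{proof}
By Lemma \ref{lem-factor} each $\Gamma_n$ is a finite graph, and each branch point of $G_{0,n-1}$ is the image of a branch point of $G_{0,n}$. The number of branch points is bounded, so it is constant for $n\ge N$, for some $N\geq1$. Hence $h_n$ maps branch points to branch points for $n>N$.

For an arc $J$, write $J^\circ$ for $J$ without its endpoints. Let $m\ge N$ and let $J\subset G_{0,m}$ be an arc containing no branch point. For $n\ge m$, a \emph{crossing} of $J$ in $G_{0,n}$ is the closure of a component of the preimage of $J^\circ$, provided that this closure projects onto $J$. Such a component is open and contains no branch point. So a crossing is an arc $W$, the component is $W^\circ$, and the endpoints of $W$ project to those of $J$. Three facts follow.
\begin{itemize}
\item There are finitely many crossings in each $G_{0,n}$, by uniform continuity.
\item A path in $G_{0,n}$ whose projection runs through $J$ from one endpoint to the other contains a crossing.
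\item If $n>m$ and $W$ is a crossing in $G_{0,n}$, then $h_n(W)$ is a crossing, and $h_n$ maps $W^\circ$ onto $h_n(W)^\circ$.
\end{itemize}

We first find $J$ whose number of crossings in $G_{0,n}$ is unbounded in $n$. By (F3) there are pairwise disjoint continua $K_i\subset X$ converging to a nondegenerate continuum $K$. Choose $m\ge N$ such that the projection $K'$ of $K$ to $G_{0,m}$ is nondegenerate. Choose an arc $E\subsetneq K'$ containing no branch point of $G_{0,m}$, and two disjoint arcs $J_1,J_2\subset E^\circ$. For large $i$, the projection of $K_i$ to $G_{0,m}$ contains a point of $E$ between $J_1$ and $J_2$, and a point outside $E$. So for each $n\ge m$ the projection of $K_i$ to $G_{0,n}$, being arcwise connected, contains a crossing of $J_1$ or of $J_2$. Any finitely many of the $K_i$ have disjoint projections to $G_{0,n}$ when $n$ is large. Hence one of $J_1,J_2$ can serve as $J$.

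Put $W_m=J$. Inductively choose crossings $W_n\subset G_{0,n}$, with $h_n(W_n)=W_{n-1}$, such that the number of crossings in $G_{0,k}$ lying over $W_n$ is unbounded in $k$. For infinitely many $n$ there is a second crossing $W_n'\neq W_n$ with $h_n(W'_n)=W_{n-1}$. Otherwise, for large $n$, only one crossing in each $G_{0,k}$ would lie over $W_n$.

Choose an arc $V_m\subset W_m^\circ$, and arcs $V_n\subset W_n^\circ$ with $h_n(V_n)=V_{n-1}$ for $n>m$. Whenever $W_n'$ is defined, choose an arc $V_n'\subset (W_n')^\circ$ with $h_n(V'_n)=V_{n-1}$. Then $V_n$ and $V_n'$ lie in different components of $h_n^{-1}(V_{n-1})$. Let $U_n$ be the projection of $V_{\max\{m,n\}}$ to $\Gamma_n$, and let $S_n$ be the projection of $V_n'$ to $\Gamma_n$. The sequence $\langle U_n\rangle$ is tight. The sets $p_n(S_n)$ and $p_n(U_n)$ both equal the set $T$ of last coordinates of points of $V_{n-1}$.

Suppose that $S_n$ meets $U_n$. Then Lemma \ref{lem-climb} applies to
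$$V_{n-1}\times_T(U_n\cup S_n)\subset h_n^{-1}(V_{n-1}).$$
This set contains $V_n$ and $V_n'$, and each of them has a point of height $\min T$. So they lie in the same component, a contradiction. Thus the $S_n$ are witnesses.
\end{proof}

\begin{theorem}\label{thm-graph}
The inverse limit $X$ is a finite graph if and only if $\Bf$ admits no splitting sequence and the $G_{0,n}$, $n<\infty$, are finite graphs of finitely many topological types. In that case $\nu(X)=\max_n\nu(G_{0,n})$.
\end{theorem}

\begin{proof}
The conditions are necessary by Corollary \ref{cor-factor} and Lemmas \ref{lem-nu} and \ref{lem-nosplit}. If they hold, then $X$ is a Peano continuum by Lemma \ref{lem-split}. Independent continua in $X$ have independent projections to $G_{0,n}$ for large $n$, so $\nu(X)\le\max_n\nu(G_{0,n})<\infty$. By Lemma \ref{lem-nu}, $X$ is a finite graph. Corollary \ref{cor-factor} gives the reverse inequality.
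\end{proof}

\section{Collisions}\label{sec-coll}

We now determine from the graphs $\Gamma_n$ whether the finite Mahavier products are $1$-manifolds. Near any of its points we identify a $1$-manifold with an interval of real numbers, and inequalities refer to such an identification.

\begin{definition}
Let $g:A\to C$ be a map between $1$-manifolds and let $t\in C$. Then $t$ is a \emph{turning value} of $g$ if $t=g(a)$, where $a$ is not an endpoint of $A$ and $g$ has a local maximum or minimum at $a$, not necessarily strict. It is a \emph{flat value} if $g^{-1}(t)$ contains an arc.
\end{definition}

Every flat value is a turning value.

\begin{definition}\label{def-collision}
Suppose that every $\Gamma_n$ is a $1$-manifold. A \emph{collision admitted by $\Bf$} is a point $(x_m,\dots,x_{n-1})\in G_{m,n-1}$, where $1\le m<n$, such that
\begin{enumerate}[(C1)]
\item $x_m$ is a turning value of $q_m$ and $x_{n-1}$ is a turning value of $p_n$; or
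\item one of $q_m^{-1}(x_m)$ and $p_n^{-1}(x_{n-1})$ contains an arc and the other is infinite.
\end{enumerate}
Similarly, maps $\alpha:A\to C$ and $\beta:B\to C$ between $1$-manifolds \emph{collide at $t$} if $t$ is a turning value of both, or if one of $\alpha^{-1}(t)$ and $\beta^{-1}(t)$ contains an arc and the other is infinite.
\end{definition}

The case of (C2) in which both fibres contain arcs is the familiar source of $2$-cells in inverse limits; compare \cite{I}.

\begin{example}\label{ex-coll}
Let $\tau(x)=1-|2x-1|$, and let $f_n$ be the identity for $n\ge3$, so that there is no splitting sequence.

If $f_1=\tau^{-1}$ and $f_2=\tau$, then $X$ is homeomorphic to the union of the two diagonals of a square. The point $x_1=1$ satisfies (C1) but not (C2).

Now let $f_1=u^{-1}$, where $u$ is a nondecreasing surjection whose only flat value is $\frac12$. Let $f_2$ be a surjective map that takes the value $\frac12$ infinitely often but does not have it as a turning value. Then $X$ is a continuum containing infinitely many disjoint arcs of the same diameter. The point $x_1=\frac12$ satisfies (C2), and no point satisfies (C1).
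\end{example}

In the next three lemmas $A$, $B$ and $C$ are $1$-manifolds, $\alpha:A\to C$ and $\beta:B\to C$ are surjective maps, and $Z=A\times_CB$.

\begin{lemma}\label{lem-nec}
Suppose that $Z$ is a $1$-manifold.
\begin{enumerate}[(i)]
\item Let $\beta$ have a local maximum at a point $b$ that is not an endpoint, and suppose that $t=\beta(b)$ is not a flat value of $\beta$. Let $\alpha(a)=t$. Then $(a,b)$ is not an endpoint of $Z$, and some neighbourhood of it in $Z$ lies in $A_1\times B$, where $A_1$ is an arc with endpoint $a$ on which $\alpha\le t$.
\item The maps $\alpha$ and $\beta$ do not collide.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\beta$ takes values less than $t$ on both sides of $b$, arbitrarily near $b$. So for each $t'<t$ close to $t$ there are arcs $B_1,B_2$ with $B_1\cap B_2=\{b\}$, both mapped onto $[t',t]$.

Let $F$ be the component of $\alpha^{-1}(t)$ containing $a$. Then $F\times\{b\}$ is a component of the set of points of height $t$, and is a proper subcontinuum of $Z$. The heights of a slightly larger subcontinuum therefore form an interval $[t',t]$, with $t'<t$ close to $t$. The projection of that subcontinuum to $A$ contains an arc $A_1$ with endpoint $a$ and $\alpha(A_1)=[t',t]$.

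By Lemma \ref{lem-climb} there are continua $K_j\subset Z\cap(A_1\times B_j)$, $j=1,2$, that contain $(a,b)$ and project onto $B_j$. Neither contains the other. Hence $(a,b)$ is not an endpoint of $Z$, and $K_1\cup K_2$ is a neighbourhood of it.

(ii) If one fibre over $t$ contained an arc and the other were infinite, then $Z$ would contain infinitely many disjoint arcs of the same diameter, which is impossible. Suppose that $t$ is a turning value of both maps. It is not a flat value of both, so we may assume that $b$ is as in (i).

If $t$ is a flat value of $\alpha$, choose $a$ in the interior of an arc in $\alpha^{-1}(t)$. Otherwise choose a non-endpoint $a\in\alpha^{-1}(t)$ at which $\alpha$ has a local extremum. This extremum is a maximum, since on $A_1$ the map $\alpha$ takes values less than $t$ arbitrarily near $a$. In either case $\alpha\le t$ near $a$.

The image under $\beta$ of each neighbourhood of $b$ contains an interval $[t'',t]$ with $t''<t$. So every neighbourhood of $(a,b)$ in $Z$ projects onto a neighbourhood of $a$. Since $a$ is not an endpoint of $A$, this contradicts (i).
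\end{proof}

\begin{lemma}\label{lem-transfer}
Suppose that $Z$ is a $1$-manifold. A point $a\in A$ is a turning value of the projection $\pr:Z\to A$ if and only if $t=\alpha(a)$ is a turning value of $\beta$.
\end{lemma}

\begin{proof}
Since $\pr^{-1}(a)=\{a\}\times\beta^{-1}(t)$, both statements hold if $t$ is a flat value of $\beta$. Assume that it is not. Then the ``if'' part follows from Lemma \ref{lem-nec}(i).

Conversely, suppose that $\pr(z)=a$, that $z$ is not an endpoint, and that $\pr\ge a$ near $z$. The map $\pr$ is not constant on either side of $z$. So for each $a'>a$ close to $a$ there is a small arc $K\subset Z$ through $z$, with distinct endpoints $(a',b_1)$ and $(a',b_2)$, whose other points project onto $[a,a')$. If $\alpha$ were constant on $[a,a']$, then $\beta$ would equal $t$ on an arc joining $b_1$ to $b_2$. Hence we can choose $a'$ so that $c=\alpha(a')$ is not taken by $\alpha$ on $[a,a')$. Reversing the order near $t$ if necessary, we have $\alpha>c$ on $[a,a')$. Let $d\geq t$ be the maximum of $\alpha$ on $[a,a']$.

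The points of $K$ other than its endpoints have height greater than $c$. Their projection to $B$ is therefore a connected set that misses $b_1$ and $b_2$ and has both in its closure. So it is the open interval between $b_1$ and $b_2$. On this interval $\beta$ attains the maximum $d$, so $d$ is a turning value of $\beta$. If $d>t$, then $\alpha$ attains its maximum $d$ in $(a,a')$, contrary to Lemma \ref{lem-nec}(ii). Hence $d=t$.
\end{proof}

\begin{lemma}\label{lem-suff}
If $Z$ is connected and $\alpha$ and $\beta$ do not collide, then $Z$ is a $1$-manifold.
\end{lemma}

\begin{proof}
By (F1) it suffices to show that each $(a,b)\in Z$ has order at most $2$. Let $t$ be its height, and take real numbers $c<t<d$ close to $t$. (If $t$ is an endpoint of $C$, one of them lies outside $C$.) Let $A(c,d)$ be the component of $\alpha^{-1}((c,d))$ containing $a$, and define $B(c,d)$ similarly.

Suppose first that $t$ is a flat value of neither map. Then $A(c,d)$ and $B(c,d)$ are relatively open intervals that shrink to $a$ and $b$ as $c,d\to t$. Let $i_c$ and $i_d$ be the numbers of boundary points of $A(c,d)$ that are mapped to $c$ and to $d$. Let $j_c$ and $j_d$ be the corresponding numbers for $B(c,d)$. Then $i_c+i_d\le2$ and $j_c+j_d\le2$.

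A boundary point of $Z\cap(A(c,d)\times B(c,d))$ in $Z$ has height $c$ or $d$, so both its coordinates are boundary points. Hence there are at most $i_cj_c+i_dj_d$ such points. This number is at most $2$ unless $i_c=j_c=2$ or $i_d=j_d=2$.

By symmetry suppose $i_c=j_c=2$. Then $\alpha$ and $\beta$ attain maxima $u$ and $v$ on $A(c,d)$ and $B(c,d)$, and these are turning values in $[t,d)$. So $u\ne v$, say $u<v$. Replace $d$ by $d'\in(u,v)$. Then $A(c,d')=A(c,d)$, while $B(c,d')$ is a proper subinterval of $B(c,d)$ and so has at most one boundary point mapped to $c$. The new neighbourhood has at most two boundary points.

Now suppose that $t$ is a flat value of one of the maps, say $\alpha$. Then $\beta^{-1}(t)$ is finite and $t$ is not a turning value of $\beta$. So either $b$ is an endpoint, or $\beta-t$ has opposite constant signs on the two sides of $b$. For $c,d$ close to $t$, the interval $B(c,d)$ is small, and $\beta$ takes each of the values $c,t,d$ at most once on its closure.

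For $c,d$ close to $t$ there is also a small relatively open interval $A'\ni a$ with $\alpha(A')\subset(c,d)$ whose boundary points are mapped into $\{c,t,d\}$. To obtain it, stop at a nearby point on any side of $a$ where $\alpha$ is constant near $a$, and at the first exit from $(c,d)$ on any other side. If $(x,y)$ is a boundary point of $Z\cap(A'\times B(c,d))$, then $x$ is a boundary point of $A'$, and $x$ determines $y$. So again there are at most two boundary points.
\end{proof}

\begin{proposition}\label{prop-finite}
All the finite Mahavier products $G_{m,n}$ are $1$-manifolds if and only if they are all connected, every $\Gamma_n$ is a $1$-manifold, and $\Bf$ admits no collision.
\end{proposition}

\begin{proof}
We have $G_{n,n}=I$ and $G_{n-1,n}=\Gamma_n$. For $1\le m<n$ put
$$A=G_{m-1,n-1},\qquad B=G_{m,n},\qquad C=G_{m,n-1},$$
and let $\alpha:A\to C$ and $\beta:B\to C$ be the projections. Then $G_{m-1,n}=A\times_CB$.

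Suppose that $A$, $B$, $C$, $\Gamma_m$ and $\Gamma_n$ are $1$-manifolds, and let $x=(x_m,\dots,x_{n-1})\in C$. Since $A=\Gamma_m\times_IC$, the fibre $\alpha^{-1}(x)$ is homeomorphic to $q_m^{-1}(x_m)$. By Lemma \ref{lem-transfer}, $x$ is a turning value of $\alpha$ if and only if $x_m$ is a turning value of $q_m$. The same holds for $\beta$, $p_n$ and $x_{n-1}$. Thus $x$ is a collision if and only if $\alpha$ and $\beta$ collide at $x$.

Necessity now follows from Lemma \ref{lem-nec}(ii). Sufficiency follows from Lemma \ref{lem-suff}, by induction on $n-m$.
\end{proof}

\section{Arcs}\label{sec-arcs}

It remains to distinguish arcs from simple closed curves.

\begin{definition}
A map of an arc onto an interval is a \emph{hairpin} if it sends both endpoints of the arc to the same endpoint of the interval. If every $\Gamma_n$ is an arc, a \emph{hairpin pair admitted by $\Bf$} is a pair of indices $m<n$ such that $q_m$ and $p_n$ are hairpins.
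\end{definition}

\begin{example}
With $\tau$ as in Example \ref{ex-coll}, let $f_1=\tau^{-1}$, $f_2=1-\tau$, and let $f_n$ be the identity for $n\geq3$. There is no collision and no splitting sequence, and $(1,2)$ is a hairpin pair. The inverse limit is homeomorphic to the simple closed curve $|2x-1|+|2y-1|=1$.
\end{example}

\begin{lemma}\label{lem-loop}
Let $\alpha$ and $\beta$ map arcs $A$ and $B$ onto $[c,d]$, where $c<d$. Suppose that $\alpha$ sends both endpoints of $A$ to $c$, and that $\beta^{-1}(d)$ consists of the two endpoints of $B$. Then $A\times_{[c,d]}B$ contains two continua that meet in exactly two points.
\end{lemma}

\begin{proof}
Cut $A$ into arcs $A_1,A_2$ at a point $a$ with $\alpha(a)=d$. Both are mapped onto $[c,d]$. Lemma \ref{lem-climb} gives continua in $A_1\times_{[c,d]}B$ and $A_2\times_{[c,d]}B$ whose intersection is $\{a\}\times\beta^{-1}(d)$.
\end{proof}

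\begin{lemma}\label{lem-circle}
Let $\alpha$ and $\beta$ map arcs $A$ and $B$ onto $I$. If $Z=A\times_IB$ is a simple closed curve, then $\alpha$ and $\beta$ are hairpins.
\end{lemma}

\begin{proof}
Regard $A\times B$ as a rectangle in the plane, and let $D\subset A\times B$ be the Jordan domain bounded by $Z$. The function $\alpha(x)-\beta(y)$ vanishes on the boundary of $D$ and nowhere in $D$. By symmetry we may assume that it is positive on $D$. Let it attain its maximum over $D$ at $(a,b)$, and put $c=\beta(b)$ and $d=\alpha(a)$.

Let $A'\times\{b\}$ and $\{a\}\times B'$ be the closures of the maximal horizontal and vertical segments in $D$ through $(a,b)$. Then $\alpha(A')=\beta(B')=[c,d]$. On $A'$ the map $\alpha$ equals $c$ exactly at the endpoints, and on $B'$ the map $\beta$ equals $d$ exactly at the endpoints.

By Lemma \ref{lem-loop}, $Z\cap(A'\times B')$ contains a continuum that does not lie in any arc. This continuum must be $Z$. Since $Z$ projects onto $A$ and $B$, we get $A'=A$, $B'=B$ and $[c,d]=I$.
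\end{proof}

\begin{lemma}\label{lem-hairpin}
Suppose that every $\Gamma_n$ is an arc and every finite $G_{m,n}$ is a $1$-manifold. Then every finite $G_{m,n}$ is an arc if and only if $\Bf$ admits no hairpin pair.
\end{lemma}

\begin{proof}
If some finite Mahavier product is a simple closed curve, choose such a product $G_{m-1,n}$ with $n-m$ minimal. Then $m<n$, and in
$$G_{m-1,n}=\Gamma_m\times_IG_{m,n}=G_{m-1,n-1}\times_I\Gamma_n$$
all four factors are arcs. By Lemma \ref{lem-circle}, $q_m$ and $p_n$ are hairpins.

Conversely, suppose that all the products are arcs and that $(m,n)$ is a hairpin pair. Say $q_m$ sends both endpoints to $0$; the other case is symmetric. Then $1$ is a turning value of $q_m$. Choose $(x_m,\dots,x_{n-1})\in G_{m,n-1}$ with $x_m=1$. By Proposition \ref{prop-finite} this is not a collision, so $x_{n-1}$ is not a turning value of $p_n$.

A hairpin takes every value at least twice, except possibly the extreme value not taken at its endpoints, and that is a turning value. So $p_n$ takes the value $x_{n-1}$ at least twice. Hence the first coordinate $\beta:G_{m,n}\to I$ takes the value $1$ at least twice. By Lemma \ref{lem-nec}(ii), applied to $\Gamma_m\times_IG_{m,n}$, the value $1$ is not a turning value of $\beta$. Thus $\beta^{-1}(1)$ consists of the two endpoints of $G_{m,n}$. By Lemma \ref{lem-loop}, $G_{m-1,n}$ is not an arc, a contradiction.
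\end{proof}

\begin{theorem}\label{thm-main}
Let $\Bf$ be a sequence of surjective upper semicontinuous set-valued functions on $[0,1]$, with inverse limit $X$. Then $X$ is an arc or a simple closed curve if and only if
\begin{enumerate}[(i)]
\item $X$ is connected;
\item every graph $\Gamma_n$ is an arc or a simple closed curve;
\item $\Bf$ admits no collision; and
\item $\Bf$ admits no splitting sequence.
\end{enumerate}
When these conditions hold, $X$ is an arc if and only if every $\Gamma_n$ is an arc and $\Bf$ admits no hairpin pair.
\end{theorem}

\begin{proof}
If $X$ is a $1$-manifold, then so is every $G_{m,n}$, by Corollary \ref{cor-factor} and Lemma \ref{lem-nu}. Conditions (ii) and (iii) follow from Proposition \ref{prop-finite}, and (iv) from Lemma \ref{lem-nosplit}.

Conversely, assume (i)--(iv). Each $G_{m,n}$ is an image of $X$, so it is connected. By Proposition \ref{prop-finite} all the finite Mahavier products are $1$-manifolds. By Theorem \ref{thm-graph}, $X$ is a finite graph with $\nu(X)=2$, that is, a $1$-manifold.

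Finally, by Corollary \ref{cor-factor} and (F4), the $1$-manifold $X$ is an arc if and only if every finite $G_{m,n}$ is an arc. The last assertion now follows from Lemma \ref{lem-hairpin}.
\end{proof}

\begin{corollary}
The inverse limit of a single surjective upper semicontinuous set-valued function $f$ on $[0,1]$ is an arc if and only if it is connected, the graph of $f$ is an arc, and $f$ admits neither a collision nor a splitting sequence.
\end{corollary}

\begin{proof}
If there were a hairpin pair, the two endpoints of the graph would have the same coordinates.
\end{proof}

If every $f_n$ is a map, then $X$ is connected and every $q_n$ is a homeomorphism. So the graphs are arcs, and there is no collision and no hairpin pair. By Remark \ref{rem-maps}, Theorem \ref{thm-main} then reduces to the theorem of Greenwood and \v Stimac.

\begin{remark}\label{rem-onto}
The case of functions that are not surjective reduces to the one above. Let $P_n$ be the $n$th projection of $X$. Then $f_n(P_n)=P_{n-1}$, and restricting each $f_n$ to $P_n$ does not change $X$. If $X$ is a nondegenerate continuum, each $P_n$ is an interval or a point. If $P_k$ is a point and there are nondegenerate factors both before and after it, then $X$ is a product of two nondegenerate continua and is not a finite graph. Otherwise we delete the degenerate factors, rescale the others, and append identity maps if only finitely many remain. Theorems \ref{thm-graph} and \ref{thm-main} apply to the resulting sequence.
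\end{remark}

\end{document}
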